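\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{Geodesic Flow with Central Charges and Wave Breaking\\
for the Two (Super) Component Camassa--Holm Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which geodesics of the $H^1$ metric on the extended Bott--Virasoro group are complete, for every central charge outside one line in $\R^3$. The momentum splits into two quadratic differentials that travel at different speeds, and a geodesic is complete if and only if neither of them changes sign. We also prove a corresponding criterion on the real line and for the $N=1$ super system. As special cases we obtain a necessary and sufficient condition for wave breaking in the two-component Dullin--Gottwald--Holm system, and a new proof of McKean's theorem.
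\end{abstract}

\section{Introduction}

The shallow water equation of Camassa and Holm \cite{CH},
\[
m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},
\]
is integrable, and Misio\l ek \cite{Mi} identified it with the geodesic flow of the $H^1$ metric on the Bott--Virasoro group. Some of its smooth solutions exist forever. Others \emph{break}: $u$ stays bounded while $u_x$ becomes unbounded below in finite time. McKean \cite{Mc1,Mc2} found that the sign of the momentum decides between the two. Let us say that a continuous function $N$ on $\R$ has a \emph{downcrossing} if
\[
N(x)>0>N(y)\qquad\text{for some } x<y .
\]
For a periodic function this just means a change of sign. McKean's theorem says that a solution breaks if and only if its initial momentum has a downcrossing. The most general published versions known to us cover data in $H^k$, $k>5/2$. They are due to Luo, Ye and Yin \cite{LYY} on the line, and to Liu, Luo and Yin \cite{LLY} on the circle and with linear dispersion. Both proofs start from Brandolese's pointwise breaking criterion $u_x<-|u|$ \cite{Br}.

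\medskip\noindent
{\bf The two-component equations.} Guha and Olver \cite{GO} showed that the two-component Camassa--Holm equation of \cite{OR,CLZ,Fa}, together with a fermionic extension, is a geodesic flow for the $H^1$ metric on the extended Bott--Virasoro group and its super analog. See also \cite{Ku,EKL}. This group is a three-dimensional central extension of ${\rm Diff}(S^1)\ltimes C^\infty(S^1)$, so a geodesic carries three conserved central charges $a,b,d$. The full geodesic equation is
\begin{equation}\label{sys}
\begin{aligned}
m_t+um_x+2u_xm+\rho\rho_x&=a\,u_{xxx}+b\,\rho_{xx},\qquad m=u-u_{xx},\\
\rho_t+(u\rho)_x&=-b\,u_{xx}-d\,\rho_x .
\end{aligned}
\end{equation}
The equation in \cite{GO} corresponds to $a=b=d=0$. Zuo \cite{Zuo} wrote down the general system and its super version, and proved that they are bi-Hamiltonian.

The case $b=0$ is equivalent to the two-component Dullin--Gottwald--Holm system
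\begin{equation}\label{dgh}
m_t-Au_x+um_x+2u_xm+\gamma u_{xxx}+\rho\rho_x=0,\qquad \rho_t+(u\rho)_x=0,
\end{equation}
which models shallow water over a linear shear flow \cite{GGL}. Sufficient conditions for breaking or for global existence in \eqref{dgh} are given in \cite{GGL,ZX,Liu,Ho}. We know of no necessary and sufficient condition when $\gamma\ne0$, and of no study of breaking in \eqref{sys} when $b\ne0$.

\medskip\noindent
{\bf Motivation.} The theorem of \cite{GO} identifies the geodesics, and one would like to know which of them can be continued for all time. The characteristic speeds of \eqref{sys} are $u+s_1$ and $u+s_2$, where $s_1,s_2$ are the real roots of
\[
\Delta(s)=(s-a)(s-d)-b^2 .
\]
The roots are distinct precisely when
\begin{equation}\label{nonres}
b\neq0\qquad\text{or}\qquad a\ne d .
\end{equation}
In that case put $\delta_1=s_1-s_2$, $\delta_2=s_2-s_1$ and
\begin{equation}\label{Nj}
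N_j=\frac1{\delta_j}\Big[(s_j-d)\Big(m-\frac{s_j}2\Big)+\frac{\rho^2}2-b\rho_x\Big],\qquad j=1,2 .
\end{equation}
These two functions add up to $m-a/2$.

In this paper we show that, under \eqref{nonres}, \emph{a solution of \eqref{sys} breaks in finite time if and only if $N_1$ or $N_2$ initially has a downcrossing} (Theorem~\ref{main}). This holds on the circle, and on the line with any constant background, for data in $H^k\times H^{k-1}$ with $k>5/2$. Setting $b=0$ and $\rho=0$ recovers the Camassa--Holm criteria of \cite{Mc2,LYY,LLY}. Theorem~\ref{super} extends the result to the super system.

We do not treat the line $b=0$, $a=d$, which contains the zero charge of \cite{GO}. There the two speeds coincide, and \eqref{sys} reduces to the usual two-component equation, for which see \cite{CI,GY,Gr}.

The proof of global existence adapts the classical sign argument \cite{Co}. The difficulty lies in the converse, because the second family of waves may be large and we have no counterpart of the pointwise criterion. We use instead a Hill operator with rational dependence on the spectral parameter, of the type studied in \cite{AF}. The reciprocal of its diagonal Green's function is a conserved density. This fact is classical, and Killip and Vi\c san \cite{KV} made it a powerful analytic tool for KdV. The new point is that, for a complex spectral parameter near $s_j$, a real part of this density is positive, while its flux has the sign of $N_j$ up to a small error. A downcrossing then drives a positive quantity to zero in finite time.

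\section{Preliminaries}

Let $S^1=\R/2\pi\mathbb Z$. The Lie algebra of the extended Bott--Virasoro group is
\[
\widehat{\mathfrak g}=\big({\rm Vect}(S^1)\ltimes C^\infty(S^1)\big)\oplus\R^3 .
\]
We write its elements as $(f,\alpha,z)$, with $f$ standing for $f\,d/dx$. As in \cite{MOR,GO}, the bracket is
\begin{gather*}
[(f,\alpha,z),(h,\beta,\tilde z)]=(fh'-f'h,\ f\beta'-h\alpha',\ \omega),\\
\omega=\Big(\int_{S^1} f'h''\,dx,\ \int_{S^1}(f''\beta-h''\alpha)\,dx,\ 2\int_{S^1}\alpha\beta'\,dx\Big).
\end{gather*}
The $H^1$ inner product of the same two elements is $\int_{S^1}(fh+f'h'+\alpha\beta)\,dx+z\cdot\tilde z$. We identify a geodesic of the right-invariant metric with its right-translated velocity $U(t)$, which solves the Euler equation
\[
\langle U_t,Y\rangle=\langle U,[U,Y]\rangle\qquad\text{for all } Y\in\widehat{\mathfrak g}.
\]
The geodesic is \emph{complete} if $U$ exists for all $t\in\R$. The following computation is known \cite{GO,Zuo}, and we include it to fix the signs.

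\begin{lemma}
The curve $U=(u,\rho,z)$ solves the Euler equation if and only if $z$ is constant and \eqref{sys} holds with $a=z_1$, $b=-z_2$, $d=2z_3$.
\end{lemma}

\begin{proof}
For $Y=(h,\beta,\tilde z)$ we have $\langle U_t,Y\rangle=\int(m_th+\rho_t\beta)\,dx+z_t\cdot\tilde z$. Integration by parts gives
\begin{align*}
\langle U,[U,Y]\rangle={}&\int\big(-um_x-2u_xm-\rho\rho_x+z_1u_{xxx}-z_2\rho_{xx}\big)h\,dx\\
&+\int\big(-(u\rho)_x+z_2u_{xx}-2z_3\rho_x\big)\beta\,dx .
\end{align*}
Now compare the coefficients of $h$, $\beta$ and $\tilde z$.
\end{proof}

We study \eqref{sys} on $X=S^1$ and on $X=\R$ together, and regard periodic functions as functions on $\R$. Fix background constants $u_\infty,\rho_\infty$, taken to be zero on the circle. The initial data satisfy
\begin{equation}\label{data}
(u_0-u_\infty,\ \rho_0-\rho_\infty)\in H^k(X)\times H^{k-1}(X),\qquad k>5/2 .
\end{equation}
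We call the data, and the solution, \emph{smooth} if \eqref{data} holds for all $k$.

\begin{lemma}\label{local}
The data \eqref{data} determine a unique maximal solution on an interval $[0,T)$, continuous in time with values in the class \eqref{data}. The lifespan $T$ is independent of $k$ and lower semicontinuous in the data. On compact subintervals of $[0,T)$ the solution depends continuously on the data. If $T<\infty$, then $\|u\|_{W^{2,\infty}}+\|\rho\|_{W^{1,\infty}}$ is unbounded on $[0,T)$. The energy
\[
E=\int_X\big[(u-u_\infty)^2+u_x^2+(\rho-\rho_\infty)^2\big]\,dx
\]
is conserved.
\end{lemma}

\begin{proof}
Put $p=u_x$ and $P=(1-\p_x^2)^{-1}\big[\p_x(u^2+\frac12p^2+\frac12\rho^2-au)-b\rho\big]$. Then \eqref{sys} becomes
\begin{equation}\label{sym}
\begin{aligned}
u_t+uu_x&=-ap-b\rho-P,\\
p_t+(u+a)p_x+b\rho_x&=-p^2-P_x,\\
\rho_t+(u+d)\rho_x+bp_x&=-p\rho .
\end{aligned}
\end{equation}
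This is a symmetric hyperbolic system for $V=(u,p,\rho)$, posed in $H^{k-1}$ modulo constants, with $k-1>3/2$. Its right side is built from polynomials in $V$ and convolutions with integrable kernels, so it obeys the usual tame estimates. The standard theory \cite{Ka}, \cite[Chapter~16]{Ta} gives existence, uniqueness, continuous dependence, persistence of regularity, and continuation as long as $\|V\|_{W^{1,\infty}}$ stays bounded. The constraint $p=u_x$ is preserved, since $q=p-u_x$ solves $q_t+uq_x+(p+u_x)q=0$.

For a smooth solution, multiply the two equations \eqref{sys} by $u-u_\infty$ and $\rho-\rho_\infty$, add, and integrate. The terms containing $b$ cancel each other, and the remaining spatial terms add up to a total derivative with integral zero. So $E$ is constant. The general case follows by approximation.
\end{proof}

From now on we assume \eqref{nonres}. For $s\in\mathbb C$ define
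\[
M_s=(s-d)\Big(m-\frac s2\Big)+\frac{\rho^2}{2}-b\rho_x,\qquad Q=\frac{M_s}{2\Delta(s)} .
\]
Thus $N_j=M_{s_j}/\delta_j$, and partial fractions give
\begin{equation}\label{Q}
Q=-\frac14+\frac{N_1}{2(s-s_1)}+\frac{N_2}{2(s-s_2)} .
\end{equation}
Let $\eta_j(t,\xi)$ be the flow of the vector field $u+s_j$, with $\eta_j(0,\xi)=\xi$. It is an increasing diffeomorphism of $\R$ for each $t<T$.

\begin{lemma}\label{transport}
Every solution satisfies
\begin{equation}\label{tr}
N_j\big(t,\eta_j(t,\xi)\big)\,\big(\p_\xi\eta_j(t,\xi)\big)^2=N_j(0,\xi),\qquad j=1,2 .
\end{equation}
If the solution is smooth and $\Delta(s)\ne0$, then also
\begin{equation}\label{lax}
Q_t+(u+s)Q_x+2u_xQ+\tfrac12u_{xxx}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $D=\p_t+(u+s)\p_x+2u_x$. For a smooth solution, \eqref{sys} gives
\begin{align*}
D(m-s/2)&=-\rho\rho_x-(s-a)u_{xxx}+b\rho_{xx},\\
D(\rho^2/2)&=(s-d)\rho\rho_x-b\rho u_{xx},\\
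D\rho_x&=(s-d)\rho_{xx}-\rho u_{xx}-bu_{xxx}.
\end{align*}
Hence $DM_s=-\Delta(s)u_{xxx}$. This is \eqref{lax} when $\Delta(s)\neq0$, and it integrates to \eqref{tr} when $s=s_j$. Identity \eqref{tr} passes to the limit under smooth approximation, because $H^k\times H^{k-1}$ embeds in $C_b^2\times C_b^1$.
\end{proof}

Finally, put $w_j=(s_j-d)/\delta_j$. Then $w_1+w_2=1$ and $w_1w_2=b^2/\delta_1^2$, so $0\le w_j\le1$. We have
\begin{equation}\label{RS}
N_j=S_j-\p_xR_j,\qquad R_j=w_ju_x+\frac{b\rho}{\delta_j},\qquad S_j=w_j\Big(u-\frac{s_j}2\Big)+\frac{\rho^2}{2\delta_j},
\end{equation}
and $R_1+R_2=u_x$. Conservation of energy bounds $\sup|u|$. It also provides a constant $K\ge1$, depending only on $E$, the charges and the background, such that
\begin{equation}\label{K}
\int_x^{x+1}\big(R_j^2+|S_j|\big)\,dy\le K\qquad\text{for all }x\in\R,\ \ 0\le t<T,\ \ j=1,2 .
\end{equation}

\section{Geodesic flow and global existence}

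We first show that breaking is the only way in which a solution can cease to exist.

\begin{lemma}\label{cont}
If $T<\infty$, then $u_x$ is unbounded below on $[0,T)\times\R$.
\end{lemma}

\begin{proof}
Suppose that $T<\infty$ and $u_x\ge-L$, with $L\geq0$. Then $\p_\xi\eta_j\ge\exp(-LT)$, so $N_1$ and $N_2$ are bounded by \eqref{tr}. By \eqref{RS} and \eqref{K}, the integrals of $|R_j|$ and $|\p_xR_j|$ over unit intervals are uniformly bounded. Hence $R_1,R_2$ are bounded, and so are $u_x$ and $b\rho$. If $b=0$, let $\eta$ be the flow of $u+d$. Then
\begin{equation}\label{rho}
\rho(t,\eta)\,\eta_\xi=\rho_0 ,
\end{equation}
so $\rho$ is bounded in this case too.

It follows that $S_j$ and $\p_xR_j=S_j-N_j$ are bounded, and therefore so are $u_{xx}$ and $b\rho_x$. If $b=0$, the bound on $u_{xx}$ bounds $\eta_{\xi\xi}$, and differentiating \eqref{rho} bounds $\rho_x$. This contradicts Lemma~\ref{local}.
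\end{proof}

\begin{lemma}\label{global}
If neither $N_1(0,\cdot)$ nor $N_2(0,\cdot)$ has a downcrossing, then $T=\infty$ and $u_x\ge-4K$.
\end{lemma}

\begin{proof}
Fix $t$ and $j$. By \eqref{tr}, $N_j(t,\cdot)$ has no downcrossing. So there is $x_*\in[-\infty,\infty]$ with $N_j\le0$ to the left of $x_*$ and $N_j\ge0$ to the right. If $x\ge x_*$ and $y\in[x,x+1]$, then
\[
R_j(x)=R_j(y)-\int_x^y(S_j-N_j)\ge R_j(y)-K .
\]
If $x\le x_*$, the same inequality holds for $y\in[x-1,x]$. Averaging over $y$ gives $R_j(x)\ge-\sqrt K-K\ge-2K$. Thus $u_x=R_1+R_2\ge-4K$, and Lemma~\ref{cont} applies.
\end{proof}

\section{Geodesic flow and wave breaking}

Suppose now that the solution is smooth and that one of the $N_j(0,\cdot)$ has a downcrossing. We number the roots so that $j=1$, and write $N=N_1$, $\eta=\eta_1$, $\delta=\delta_1$. Note that $w_1>0$. Otherwise $s_1=d$ and $b=0$, and $N=\rho^2/(2\delta)$ would have one sign.

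Choose $\xi_+<\xi_-$ and $r,\nu>0$ such that
\[
\pm N(0,\cdot)\ge\nu\ \text{ on } J_3^\pm,\qquad\text{where}\quad J_l^\pm=[\xi_\pm-lr,\ \xi_\pm+lr].
\]
The intervals $J_3^+$ and $J_3^-$ are disjoint. The spectral parameter will be
\[
s=s_1+i\sigma,\qquad 0<\sigma\le1 .
\]
In this section $C$ and $c$ denote positive constants that depend only on
\begin{equation}\label{const}
a,\ b,\ d,\ K,\ \nu,\ r,\ \xi_--\xi_+,\ \sup|N(0,\cdot)| .
\end{equation}
\emph{They do not depend on $t$, $x$ or $\sigma$.} Integrals without limits are over $\R$, also in the periodic case. On complex-valued $H^1(\R)$ we use the norm
\[
\|v\|^2=\int\big(|v'|^2+\tfrac14|v|^2\big),\qquad\text{for which}\qquad \sup|v|\le\|v\| .
\]

We need cutoffs that move with the flow. Let $\theta_\pm$ equal $1$ on $J_1^\pm$, vanish outside $J_2^\pm$, and be linear in between. Define $\tilde\theta_\pm$ in the same way from $J_2^\pm$ and $J_3^\pm$. At each time put $\chi_\pm=\theta_\pm\circ\eta^{-1}$ and $\tilde\chi_\pm=\tilde\theta_\pm\circ\eta^{-1}$. By \eqref{tr} we have $\pm N\circ\eta\ge\nu\,\eta_\xi^{-2}$ on $J_3^\pm$. Therefore
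\begin{equation}\label{cut}
|\chi_\pm'|+|\tilde\chi_\pm'|\le C|N|^{1/2},
\end{equation}
however strongly the flow has distorted the intervals.

\begin{lemma}\label{forms}
For all $v,\tilde v\in H^1(\R)$ and $t<T$,
\[
\Big|\int N_jv\tilde v\Big|\le C\|v\|\,\|\tilde v\|,\qquad
\int_{\eta(J_2^\pm)}|N||v|^2\le C\|v\|^2,\qquad \|\chi_\pm v\|\le C\|v\| .
\]
\end{lemma}

\begin{proof}
Summing \eqref{K} over unit intervals and using the Sobolev inequality on each gives
\begin{equation}\label{uloc}
\int(R_j^2+|S_j|)|v|^2\le C\|v\|^2 .
\end{equation}
The first estimate follows, since $\int N_jv\tilde v=\int[S_jv\tilde v+R_j(v\tilde v)']$.

Next let $Y=\int\tilde\chi_\pm^2|N||v|^2$, which is finite. Since $N$ has one sign on the support of $\tilde\chi_\pm$,
\[
Y=\pm\int\big[S_1\tilde\chi_\pm^2|v|^2+R_1(\tilde\chi_\pm^2|v|^2)'\big]
\le C\|v\|^2+2\int|R_1v|\,|\tilde\chi_\pm\tilde\chi_\pm'v|
\le C\|v\|^2+C\|v\|\,Y^{1/2},
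\]
by \eqref{uloc} and \eqref{cut}. So $Y\le C\|v\|^2$, which gives the second estimate. The third follows from the second and \eqref{cut}.
\end{proof}

By \eqref{Q}, the form of the Hill operator $-\p^2-Q$ is
\begin{equation}\label{B}
B(\psi,v)=\int\big(\psi'\bar v'-Q\psi\bar v\big)
=\int\big(\psi'\bar v'+\tfrac14\psi\bar v\big)+\frac{i}{2\sigma}\int N\psi\bar v-\kappa\int N_2\psi\bar v ,
\end{equation}
where $\kappa=1/(2\delta+2i\sigma)$ satisfies $|\kappa|\le C$ and $|\Im\kappa|\le C\sigma$. Put
\[
\Lambda=\frac{s-s_2}{s-d},\qquad\text{so that}\qquad \frac1\Lambda=\frac{w_1\delta+i\sigma}{\delta+i\sigma} .
\]
Then
\begin{equation}\label{Lam}
w_1\le\Re(1/\Lambda)\le1,\qquad|\Im(1/\Lambda)|\le C\sigma,\qquad|\Lambda|\le1/w_1 .
\end{equation}

\begin{lemma}\label{green}
For each $(t,x)$ there are a function $\psi\in H^1(\R)$ and a number $n=n(t,x)$ such that
\begin{equation}\label{psi}
\psi(x)=1,\qquad B(\psi,v)=n\,\overline{v(x)}\quad\text{for all }v\in H^1(\R).
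\end{equation}
The function $n$ is smooth. With $e=\Re(\Lambda n)$, it satisfies
\begin{equation}\label{cons}
e\ge\|\psi\|^2\ge1,\qquad\qquad n_t+\big((u+s)n\big)_x=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $i\sigma\Lambda=\Delta(s)/(s-d)=s-a-b^2/(s-d)$. Insert the definition of $Q$ in $B$ and integrate the term containing $\rho_x$ by parts. This gives
\[
i\sigma\Lambda\,B(v,v)=\int\Big[(s-a)|v'|^2+\Big(\frac s4-\frac m2\Big)|v|^2-\frac{|bv'+\frac12\rho v|^2}{s-d}\Big].
\]
Taking imaginary parts and dividing by $\sigma$, we obtain
\[
\Re\big(\Lambda B(v,v)\big)=\|v\|^2+|s-d|^{-2}\int|bv'+\tfrac12\rho v|^2\ge\|v\|^2 .
\]
By the Lax--Milgram theorem there is a unique $g\in H^1(\R)$ with $B(g,v)=\overline{v(x)}$ for all $v$. This is the Green's function with pole at $x$. Its diagonal value $G(t,x)=g(x)=\overline{B(g,g)}$ is nonzero. Put $n=1/G$ and $\psi=g/G$. Then \eqref{psi} holds and $n=B(\psi,\psi)$, which proves the inequalities in \eqref{cons}.

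The translated potential $Q(t,x+\cdot)$ depends smoothly on $(t,x)$ in $L^\infty$. So $G$ is smooth, and differentiating the resolvent gives
\[
G_t=\int Q_t\,F\,dy,\qquad G_x=\int Q'F\,dy,\qquad\text{where } F=g^2 .
\]
Away from $y=x$ we have $g''=-Qg$, and hence $F'''+4QF'+2Q'F=0$. The functions $F,F',F''$ vanish at infinity. At $y=x$ the function $F$ is continuous, and its derivative has the jump $[F']=-2G$. Let $h$ be smooth and bounded together with its derivatives. For $y\neq x$,
\[
\Big(\tfrac12\big(Fh''-F'h'+F''h\big)+2QFh\Big)'=F\big(\tfrac12h'''+2Qh'+Q'h\big),
\]
and therefore
\[
\int F\big(\tfrac12h'''+2Qh'+Q'h\big)\,dy=-Gh'(x)-\tfrac12[F'']\,h(x).
\]
The choice $h=1$ shows that $G_x=-\frac12[F'']$. The choice $h=u+s$, together with \eqref{lax}, then gives $G_t+(u+s)G_x=u_xG$. This is the conservation law for $n=1/G$.
\end{proof}

The next lemma is the main estimate. It gives the sign of the flux on the two moving intervals.

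\begin{lemma}\label{flux}
Let $x\in\eta(t,J_1^\pm)$, let $\psi$ be as in \eqref{psi}, and put
\[
Z=\frac1{2\sigma}\int\chi_\pm^2|N||\psi|^2 .
\]
Then
\begin{equation}\label{eZ}
e\le C+C(Z/\sigma)^{1/2}
\end{equation}
and
\begin{equation}\label{sign}
\pm\Im(\Lambda n)\ge\tfrac14Z-C\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Write $\chi=\chi_\pm$, so that $\chi(x)=1$. Let $v_0(y)=\exp(-|y-x|/2)$, which has norm $1$, and take $v=\chi v_0$ in \eqref{psi}. By \eqref{B}, Lemma~\ref{forms} and the Cauchy--Schwarz inequality,
\[
|n|\le C\|\psi\|+\frac1{2\sigma}(2\sigma Z)^{1/2}\Big(\int_{\eta(J_2^\pm)}|N|v_0^2\Big)^{1/2}
\le Ce^{1/2}+C(Z/\sigma)^{1/2}.
\]
Since $e\le C|n|$, this proves \eqref{eZ}.

Now take $v=\chi^2\psi$ in \eqref{psi}. Taking imaginary parts in \eqref{B} gives
\[
\Im n=\pm Z+2\Im\int\chi\chi'\psi'\bar\psi-(\Im\kappa)\int N_2|\chi\psi|^2 .
\]
By \eqref{cut}, the middle term has modulus at most $C(\sigma Z)^{1/2}\|\psi\|\le\frac12Z+C\sigma e$. By Lemma~\ref{forms}, the last term has modulus at most $C\sigma\|\chi\psi\|^2\le C\sigma e$. Thus $\pm\Im n\ge\frac12Z-C\sigma e$. On the other hand,
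\[
\Im n=\Re(1/\Lambda)\,\Im(\Lambda n)+\Im(1/\Lambda)\,e ,
\]
so \eqref{Lam} yields $\pm\Im(\Lambda n)\ge\frac12Z-C\sigma e$ with a larger $C$. Finally, \eqref{eZ} gives
\[
C\sigma e\le C\sigma+C(\sigma Z)^{1/2}\le\tfrac14Z+C\sigma ,
\]
and \eqref{sign} follows.
\end{proof}

\begin{lemma}\label{initial}
At $t=0$ we have $e\le C\sigma^{-1/2}$ for every $x\in\R$.
\end{lemma}

\begin{proof}
Take $v(y)=\max(0,\,1-\sigma^{-1/2}|y-x|)$ in \eqref{psi}. Then $\|v\|\le C\sigma^{-1/4}$ and $\int v=\sigma^{1/2}$. On the support of $v$ we have $|\psi|\le1+\sigma^{1/4}\|\psi\|$. Since $N(0,\cdot)$ is bounded, \eqref{B} and Lemma~\ref{forms} give
\[
e\le C|n|\le C\sigma^{-1/4}e^{1/2}+C\sigma^{-1/2}\big(1+\sigma^{1/4}e^{1/2}\big).
\]
The claim follows by Young's inequality.
\end{proof}

\begin{lemma}\label{life}
The lifespan satisfies $T\le T_*$, where $T_*<\infty$ depends only on the quantities \eqref{const}.
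\end{lemma}

\begin{proof}
Let $\Theta$ be the continuous function that vanishes to the left of $J_1^+$ and to the right of $J_1^-$, equals $1$ between these intervals, and is linear on each of them. Define
\[
\Phi(t)=\int\Theta\big(\eta^{-1}(t,x)\big)\,e(t,x)\,dx>0 .
\]
The weight is transported with velocity $u+s_1$, while $n$ is transported with velocity $u+s_1+i\sigma$. So \eqref{cons} gives
\begin{equation}\label{mono}
\begin{aligned}
\Phi'(t)&=\Re\Big(i\sigma\Lambda\int\Theta'(\xi)\,n(t,\eta(t,\xi))\,d\xi\Big)\\
&=-\frac\sigma{2r}\Big[\int_{J_1^+}\Im(\Lambda n)\circ\eta\;d\xi-\int_{J_1^-}\Im(\Lambda n)\circ\eta\;d\xi\Big].
\end{aligned}
\end{equation}
By Lemma~\ref{initial}, $\Phi(0)\le C_0\sigma^{-1/2}$, where $C_0\ge1$ is independent of $\sigma$. We claim that, for all sufficiently small $\sigma$,
\begin{equation}\label{claim}
\Phi(t)\le2C_0\sigma^{-1/2}\qquad\Longrightarrow\qquad\Phi'(t)\le-c\sigma^{4/3}.
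\end{equation}

Fix a time at which the hypothesis of \eqref{claim} holds. Since $e\ge1$, and $\Theta\ge\frac12$ on $[\xi_+,\xi_++r]$, the image of this interval under $\eta$ has length at most $4C_0\sigma^{-1/2}$. Put
\[
\lambda=\frac{r\sigma^{5/6}}{64C_0}\le\frac r2,\qquad I_\xi=[\eta(t,\xi),\ \eta(t,\xi+\lambda)] .
\]
By Fubini's theorem,
\[
\int_{\xi_+}^{\xi_++r/2}|I_\xi|\,d\xi\le4C_0\sigma^{-1/2}\lambda=\frac{r\sigma^{1/3}}{16}.
\]
Hence the set $\Omega$ of those $\xi\in[\xi_+,\xi_++r/2]$ with $|I_\xi|\le\frac14\sigma^{1/3}$ has measure at least $r/4$.

Let $\xi\in\Omega$ and $x=\eta(t,\xi)$. We show that $Z\ge c\sigma^{1/3}$ at $x$. If $e\ge\sigma^{-1/3}$, this follows from \eqref{eZ} once $\sigma$ is small. If $e<\sigma^{-1/3}$, then on $I_\xi$ we have
\[
|\psi-1|\le|I_\xi|^{1/2}\|\psi\|\le\tfrac12\qquad\text{and}\qquad\chi_+=1 .
\]
By \eqref{tr} and the Cauchy--Schwarz inequality,
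\[
Z\ge\frac1{8\sigma}\int_{I_\xi}N\,dy\ge\frac\nu{8\sigma}\int_\xi^{\xi+\lambda}\frac{d\xi'}{\eta_\xi(t,\xi')}
\ge\frac{\nu\lambda^2}{8\sigma|I_\xi|}\ge c\sigma^{1/3}.
\]

Now insert \eqref{sign} in \eqref{mono}, using $Z\ge c\sigma^{1/3}$ on $\Omega$ and $Z\ge0$ elsewhere. We get $\Phi'\le-\sigma(c\sigma^{1/3}-C\sigma)$, which proves \eqref{claim}.

Fix one such $\sigma$, depending only on the quantities \eqref{const}. By \eqref{claim} and continuity, $\Phi$ never exceeds $C_0\sigma^{-1/2}$. Therefore
\[
0<\Phi(t)\le C_0\sigma^{-1/2}-c\sigma^{4/3}t\qquad\text{for all }t<T,
\]
and we may take $T_*=C_0c^{-1}\sigma^{-11/6}$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Assume that $b\ne0$ or $a\ne d$. Consider \eqref{sys} on the circle or on the line, with data \eqref{data}, and let $N_1,N_2$ be given by \eqref{Nj}.
\begin{enumerate}
\item[\rm(A)] If neither $N_1(0,\cdot)$ nor $N_2(0,\cdot)$ has a downcrossing, then the solution exists for all $t\ge0$, and $u_x$ is uniformly bounded below.
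\item[\rm(B)] If one of them has a downcrossing, then the solution breaks at a finite time $T$. That is, $u$ is bounded and $u_x$ is unbounded below on $[0,T)\times\R$.
\end{enumerate}
In particular, an $H^1$ geodesic on the extended Bott--Virasoro group with such central charges is complete if and only if neither $N_1$ nor $N_2$ changes sign on $S^1$. Otherwise it breaks in both directions of time.
\end{theorem}

\begin{proof}
Part (A) is Lemma~\ref{global}. For smooth data, $T<\infty$ in (B) by Lemma~\ref{life}. General data can be approximated in $H^k\times H^{k-1}$ by smooth data. The functions $N_j(0,\cdot)$ and the energies then converge, the former uniformly. So, after halving $\nu$, the quantities \eqref{const} can be chosen uniformly along the approximation, and the approximate lifespans have a common upper bound. By lower semicontinuity, $T<\infty$. Lemma~\ref{cont} and conservation of energy show that the solution breaks.

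For the last statement, note that \eqref{sys} is invariant under $(u,\rho)(t,x)\mapsto(u,-\rho)(-t,-x)$, which replaces $N_j(x)$ by $N_j(-x)$. A periodic function has a downcrossing if and only if it changes sign, and this property is invariant under reflection.
\end{proof}

For example, take $a=d=0$ and $b\ne0$. The geodesic is then complete exactly when neither of the two functions
\[
2bm\pm(\rho^2-2b\rho_x-b^2)
\]
changes sign.

\begin{corollary}\label{cordgh}
Let $\gamma\ne0$ and $A\in\R$. A solution of the two-component Dullin--Gottwald--Holm system \eqref{dgh} with data \eqref{data}, on the circle or on the line, breaks in finite time if and only if
\[
u_0-u_0''+\frac{\gamma-A}2-\frac{\rho_0^2}{2\gamma}
\]
has a downcrossing. Otherwise it exists for all $t\ge0$.
\end{corollary}

\begin{proof}
The pair $(u-A/3,\rho)$ solves \eqref{sys} with $a=A/3-\gamma$, $b=0$ and $d=A/3$. For $s_1=a$, the function $N_1(0,\cdot)$ is the one displayed. For $s_2=d$, the function $N_2=\rho^2/(2\gamma)$ has one sign.
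\end{proof}

\begin{remark}
When $\gamma=0$, a density bounded away from zero prevents breaking \cite{GY}. This is false for every $\gamma\ne0$, where $\rho$ and $u_x$ travel along different characteristics. Indeed, by Corollary~\ref{cordgh} the periodic solution with $\rho_0=1$ and $u_0=\varepsilon\cos lx$, $l\in\mathbb N$, breaks if and only if
\[
|\varepsilon|(1+l^2)>\frac{|\gamma^2-A\gamma-1|}{2|\gamma|}.
\]
Such data can be arbitrarily close in $C^1$ to the state of rest.
\end{remark}

\begin{remark}
Take $a=b=0$, $d=1$ and $\rho=0$. Then \eqref{sys} is the Camassa--Holm equation, and the two momenta \eqref{Nj} are $m$ and $0$. So Theorem~\ref{main} contains McKean's criterion in the form proved in \cite{LYY}. A nonzero background $u_\infty$, or the circle, gives the Camassa--Holm criteria of \cite{LLY} after a Galilean transformation. Our proof uses none of these results.
\end{remark}

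\section{Geodesic flow and the super system}

A fermionic extension of the geodesic equation was obtained in \cite{GO} from the generalized Neveu--Schwarz algebra of \cite{MOR}. We use the version with all central terms, for the $H^1$-type metric that makes it bi-Hamiltonian \cite[Section~3.2]{Zuo}. In our notation it reads
\begin{equation}\label{ssys}
\begin{aligned}
m_t+um_x+2u_xm+\rho\rho_x&=au_{xxx}+b\rho_{xx}+\tfrac38\phi\phi_{xx}+\tfrac12\phi_x\phi_{xxx}+\tfrac12\mu\mu_{xx},\\
\rho_t+(u\rho)_x&=-bu_{xx}-d\rho_x+\tfrac12(\mu\phi_x)_x,\\
\zeta_t+u\zeta_x+\tfrac32u_x\zeta&=-a\phi_{xxx}-b\mu_{xx}+\tfrac12m\phi_x+\tfrac12(\rho\mu)_x,\\
\mu_t+u\mu_x+\tfrac12u_x\mu&=-b\phi_{xx}-d\mu_x-\tfrac12\rho\phi_x,
\end{aligned}
\end{equation}
where $m=u-u_{xx}$ and $\zeta=\phi_{xx}-\frac14\phi$. The charges $a,b,d$ are real. The fields $u,\rho$ take values in the even part of a finite-dimensional real Grassmann algebra, and $\phi,\mu$ take values in its odd part. The even fields are periodic, and the odd fields are both periodic or both antiperiodic. The \emph{body} of a solution is the degree zero part of $(u,\rho)$, and it solves \eqref{sys}.

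\begin{lemma}\label{body}
Smooth initial data determine a unique maximal smooth solution of \eqref{ssys}, and its interval of existence is that of its body.
\end{lemma}

\begin{proof}
The solution cannot outlive its body. Conversely, let the body exist on an interval $\mathcal I$, and expand all fields by degree in the Grassmann generators. We construct the components of degree $l\ge1$ on $\mathcal I$ by induction. They satisfy a linear system whose coefficients are given by the body. Its source terms are polynomials in components of lower degree and their derivatives, and so are smooth on $\mathcal I$.

For even $l$, this system is the linearization of \eqref{sys} with a source. In the variables $(u,u_x,\rho)$ it is symmetric hyperbolic, by \eqref{sym}.

For odd $l$, use the variables $(\mu,\zeta,\tau)$ with $\tau=\mu_x$. Since $\phi_{xxx}=\zeta_x+\frac14\phi_x$, the system takes the form
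\[
\mu_t+u\mu_x=\cdots,\qquad \zeta_t+(u+a)\zeta_x+b\tau_x=\cdots,\qquad \tau_t+(u+d)\tau_x+b\zeta_x=\cdots,
\]
where $u$ now denotes the body. The dots stand for smooth sources and for linear terms of order at most zero in $(\mu,\zeta,\tau)$. Here we use that $\phi=(\p_x^2-\frac14)^{-1}\zeta$ has two more derivatives than $\zeta$. This system is also symmetric hyperbolic.

A linear system of this kind, with smooth coefficients and sources on $\mathcal I$, has a unique smooth solution on all of $\mathcal I$ \cite[Chapter~16]{Ta}. The constraints $p=u_x$ and $\tau=\mu_x$ are preserved, since their defects satisfy homogeneous transport equations. The induction ends after finitely many steps.
\end{proof}

Combining Lemma~\ref{body} with Theorem~\ref{main}, we conclude:

\begin{theorem}\label{super}
Assume that $b\ne0$ or $a\ne d$. A smooth solution of the super geodesic equation \eqref{ssys} exists for all $t\in\R$ if and only if neither of the functions $N_1,N_2$ of its initial body changes sign. Otherwise its body breaks in both directions of time.
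\end{theorem}

\end{document}
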